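\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Splitting and characterizing curve pseudo-visibility graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curve pseudo-visibility graphs are the induced subgraphs of visibility graphs of pseudo-polygons.
Davies, Krawczyk, McCarty, and Walczak asked for a characterization of these graphs, taken with their natural order, and conjectured that they can be recognized in polynomial time.
We prove that the class is closed under an operation that deletes all edges between two adjacent intervals of vertices.
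From this we derive a combinatorial characterization of the whole class that refers only to the edges of the graph, and not to the deleted vertices of the polygon.
For capped graphs we solve both problems: a capped graph is a curve pseudo-visibility graph if and only if it has no ordered hole.
The recognition conjecture remains open in general.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pseudoline arrangement} is a family of simple curves, each separating the plane into two unbounded regions, in which any two curves cross at one point and are otherwise disjoint.
Let $K$ be a Jordan curve, and let $V\subset K$ be a finite set any two points of which lie on a member of an arrangement $\cL$.
The \emph{curve pseudo-visibility graph} $G_\cL(K,V)$ joins two points of $V$ when the pseudoline segment between them avoids the exterior of $K$.
We always regard it as an \emph{ordered graph}, with $V$ ordered counterclockwise along $K$ from an arbitrary first vertex.
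If each part of $K$ between consecutive points of $V$ is a pseudoline segment, then $K$ is a \emph{pseudo-polygon}.

Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW} introduced these graphs in order to colour polygon visibility graphs.
They showed that they are exactly the induced subgraphs of pseudo-polygon visibility graphs, and they found two families of excluded induced ordered subgraphs.
One is a family $\cH$, whose definition we recall in Section~\ref{sec:rigid}.
The other consists of the \emph{ordered holes}, that is, the chordless cycles $c_1c_2\cdots c_k$ with $k\geq 4$ and $c_1\prec\cdots\prec c_k$.
They asked for a full characterization by excluded induced ordered subgraphs and conjectured that the class can be recognized in polynomial time.

The main difficulty, compared with pseudo-polygons, is that deleted vertices continue to block visibility, and the graph does not record where they are.
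Our first result shows that such blockers can be inserted whenever no edge is in the way.
Place the vertices of an ordered graph on a circle, and write $[u,v]$ and $(u,v)$ for the closed and the open counterclockwise arc from $u$ to $v$.
A \emph{cut} of $[u,v]$ is a partition of the vertices in this arc into an initial interval $A\ni u$ and a final interval $B\ni v$.
To \emph{split} an edge $uv$ is to choose a cut $(A,B)$ of $[u,v]$ and delete all edges between $A$ and $B$.

\begin{theorem}
\label{thm:split}
The class of ordered curve pseudo-visibility graphs is closed under splitting edges.
\end{theorem}

Call a non-edge $uv$ \emph{loose} if $[u,v]$ or $[v,u]$ has a cut with no edge between its parts, and \emph{rigid} otherwise.
By Theorem~\ref{thm:split}, loose non-edges need no attention.
Rigid ones, as we will see, have to be blocked by vertices of the graph itself.
This leads to a characterization, for which we need the following definitions.

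A \emph{route} is a sequence of three or four distinct points on the circle such that the polygonal path through them is simple.
Its first and last points are its \emph{ends}, and the others are its \emph{contacts}.
A \emph{route system} is a finite family of routes such that
\begin{enumerate}[label=(R\arabic*)]
\item all ends are distinct, and no end is a contact or a vertex of the graph;
\item any two routes, viewed as polygonal paths, have at most one common point;
\item if two routes share a contact, then its two neighbours on one route and its two neighbours on the other alternate around the circle.
\end{enumerate}
A route \emph{blocks} a pair of vertices $x,y$ if it has three consecutive points, named $r,q,r'$ so that $q$ is the middle one and they occur counterclockwise in this order, such that one of $x,y$ lies in $[r,q)$ and the other in $(q,r']$.
All these notions depend only on the cyclic order of the points involved.

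\begin{theorem}
\label{thm:char}
An ordered graph is a curve pseudo-visibility graph if and only if each edge\/ $ab$ can be extended to a route\/ $(p,a,b,p')$ so that these routes form a route system and every rigid non-edge is blocked by one of them.
\end{theorem}

Thus membership is certified by a cyclic order of $|V|+2|E|$ points, and recognition is in NP, whether or not the order of the vertices is given.

Two edges $ac$ and $bd$ \emph{cross} if $a\prec b\prec c\prec d$.
An ordered graph is \emph{capped} if $ad$ is an edge whenever this happens.
Capped graphs are the building blocks in~\cite{DKMW}, where every $\cH$-free ordered graph is partitioned into three of them.
For capped graphs, we determine the excluded subgraphs exactly.

\begin{theorem}
\label{thm:capped}
A capped graph is an ordered curve pseudo-visibility graph if and only if it is ordered-hole-free.
In particular, this can be decided in polynomial time.
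\end{theorem}

Together with \cite[Proposition~4.1]{DKMW}, this shows that the two known families of obstructions describe the class up to a partition into three parts.

\begin{corollary}
The vertex set of every\/ $\cH$-free and ordered-hole-free ordered graph can be partitioned, in polynomial time, into three sets each inducing an ordered curve pseudo-visibility graph.
\end{corollary}

The partition cannot be avoided.
In Section~\ref{sec:rigid} we give an $\cH$-free ordered tree on eight vertices that is not a curve pseudo-visibility graph, which confirms a suspicion expressed in~\cite{DKMW}.

These results fall short of the recognition conjecture.
We do not know how to find the routes of Theorem~\ref{thm:char} in polynomial time for an arbitrary ordered graph, and we do not obtain a list of excluded subgraphs outside the capped case.

\subsection*{Earlier characterizations}

Ghosh~\cite{Ghosh} gave necessary conditions for being a polygon visibility graph.
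O'Rourke and Streinu~\cite{ORS} characterized vertex--edge visibility in pseudo-polygons.
Gibson, Krohn, and Wang~\cite{GKW} characterized their visibility graphs by assigning blockers to non-edges, and Ameer, Gibson-Lopez, Krohn, and Wang~\cite{AGKW} recognized these graphs in polynomial time, given the boundary cycle.
Theorem~\ref{thm:char} is an analogue of the characterization in~\cite{GKW} for the hereditary class, and the idea of certifying a non-edge by a line through its blocker comes from~\cite{ORS,GKW}.
Theorem~\ref{thm:capped} extends the characterization of pseudo-terrain visibility graphs by Abello, E\u{g}ecio\u{g}lu, and Kumar~\cite{AEK} and Evans and Saeedi~\cite{ES}, which we use in the proof.
All of these works assume that consecutive vertices are adjacent.
The other conjecture of~\cite{DKMW}, that capped graphs are polynomially $\chi$-bounded, was recently proved by Wang~\cite{Wang}.

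\section{Route systems}
\label{sec:routes}

In this section, we pass between route systems and pseudoline arrangements.
We use Levi's extension lemma~\cite{Levi}: if two points do not lie on a common member of a pseudoline arrangement, then a pseudoline through both can be added to the arrangement.
The first part of the next proof is a standard completion argument; see~\cite{ABR} for more general results of this kind.

\begin{lemma}
\label{lem:realize}
For every route system with vertex set\/ $V$, there is an ordered curve pseudo-visibility graph on\/ $V$, with the same cyclic order, in which every pair forming a segment of a route is an edge and every blocked pair is a non-edge.
\end{lemma}

\begin{proof}
Let $K$ be the circle.
Continue every route radially from both ends to a larger concentric circle.
By (R1)--(R3), any two of the resulting curves are disjoint or cross at their only common point.

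Suppose that some two curves are disjoint.
Among all such pairs and all arcs joining an end of one curve to an end of the other, choose an arc containing as few ends as possible.
It contains no further end of the two curves.
It contains no end of a third curve either.
Indeed, that curve would start between the two, so it could not meet both without crossing one of them twice, and this would give a better choice.
We may therefore let the two curves cross just outside the current circle and pass to a larger circle.
Repeat this until every two curves cross, and then continue all curves to infinity.
This gives a pseudoline arrangement.
By Levi's lemma, it extends to an arrangement $\cL$ with a pseudoline through every two points of $V$.

The segments of the routes lie in the closed disc, so those joining two vertices are edges of $G_\cL(K,V)$.
Now let $x\in[r,q)$ and $y\in(q,r']$ be blocked by a route, and let $\Lambda$ be the pseudoline containing that route.
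The route has at most two contacts, so at most one of $x,y$ lies on it.
Hence the pseudoline $L$ through $x$ and $y$ is not $\Lambda$.
Suppose that the segment $xy$ of $L$ lies in the closed disc.
Then it meets both chords $rq$ and $qr'$.
As $L$ meets $\Lambda$ only once, it does so at $q$, passing from the cap cut off by $rq$ to the cap cut off by $qr'$.
Near $q$, these caps lie on the same side of $\Lambda$.
So $L$ does not cross $\Lambda$, a contradiction.
\end{proof}

In particular, a segment of a route is never a blocked pair.

\begin{lemma}
\label{lem:extract}
Every ordered curve pseudo-visibility graph\/ $G$ is an induced ordered subgraph of an ordered graph\/ $F$ that has a route system with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The system consists of one route\/ $(p,a,b,p')$ for each edge\/ $ab$ of\/ $F$.
\item If\/ $x$ and\/ $y$ are non-adjacent in\/ $F$, then some route has consecutive points\/ $x,q,t$ such that\/ $y$ lies on the open arc between\/ $q$ and\/ $t$ that avoids\/ $x$.
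In particular, this route blocks\/ $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition~2.2]{DKMW}, $G$ is an induced ordered subgraph of $F=G_\cL(K,W)$, where $K$ is a pseudo-polygon with vertex set $W$ and no pseudoline contains three points of $W$.
We need the following description of the parts of $K$ hidden from a vertex~\cite{ORS}.
If $x,y\in W$ are non-adjacent, then $x$ has a neighbour $q$ such that the pseudoline $xq$, followed beyond $q$, runs through the interior of $K$ until it meets $K$ at a point $t$, and $y$ lies on the open part of $K$ between $q$ and $t$ that avoids $x$.

We recall the reason.
The pseudolines joining $x$ to the other points of $W$ divide the plane into sectors with no point of $W$ in their interiors.
A side of $K$ that enters a sector must traverse it from one bounding ray to the other.
In each sector inside the angle of $K$ at $x$, the first such side cuts off a triangle contained in the closed polygon.
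On each ray, either the adjacent triangles end at the same point, or they end at a vertex $q$ and at a farther point $t$, and then the segment $qt$ cuts off a part of $K$.
(On the two extreme rays, the side of $K$ incident to $x$ plays the role of one triangle.)
Every vertex not visible from $x$ lies on one of the parts cut off in this way.

Let $K'$ be obtained by pushing $K$ slightly outwards and then making, at every $w\in W$, a thin notch that reaches $w$ through the exterior of $K$ between two consecutive rays at $w$.
Choose $K'$ so that, outside $W$, it meets the pseudolines transversally and at distinct points.
For each edge $ab$ of $F$, follow its pseudoline from the segment $ab$ in both directions until it crosses $K'$.
The resulting curve meets $K'$ only at its two ends and at $a$ and $b$.

Map the region bounded by $K'$ homeomorphically onto a disc, and replace each piece of a curve between consecutive boundary points by a straight segment.
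Two segments cross only if their endpoints alternate, and then the original pieces cross as well.
Hence the new paths are simple and satisfy (R2).
Two curves through a common vertex cross there and do not meet again, which gives (R3).
Condition (R1) holds by the choice of $K'$, and (2) follows from the description above.
\end{proof}

\section{Splitting an edge}
\label{sec:split}

The idea of the proof of Theorem~\ref{thm:split} is to make two copies of the part of the disc that lies behind the edge $uv$ and to attach them side by side.
The vertices of $A$ go to one copy and those of $B$ to the other.
In each copy, the missing vertices stay behind as points of the wall, so they still block what they blocked before.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $G$ be an ordered curve pseudo-visibility graph, $uv$ an edge of $G$, and $(A,B)$ a cut of $[u,v]$.
Let $\cR$ be the route system from Lemma~\ref{lem:extract}.
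Call the vertices of $G$ and the points of the routes \emph{marked}.

Let $\rho_0=(p,u,v,p')$ be the route of $uv$.
Put $u^*=p$ if $p\notin[u,v]$ and $u^*=u$ otherwise.
Put $v^*=p'$ if $p'\notin[u,v]$ and $v^*=v$ otherwise.
Since $\rho_0$ is simple, the arc $I=[u^*,v^*]$ contains $[u,v]$ and all points of $\rho_0$.
The subpath of $\rho_0$ from $u^*$ to $v^*$ meets every segment that joins a point in $I$ to a point outside $I$.
Choose unmarked points $s$ just before $u^*$, $t$ just after $v^*$, and $g$ between $A$ and $B$.
Let
\[
\Omega=(s,t),\qquad \Omega_A=(s,g),\qquad \Omega_B=(g,t).
\]

\begin{claim}
\label{claim:once}
At most one segment of each route crosses the chord $st$.
\end{claim}

\begin{proof}
Suppose that two segments of a route $\sigma$ cross $st$.
Then $\sigma\neq\rho_0$, and both segments meet $\rho_0$.
By (R2), they meet it at the same point, which must be a contact $z$ of both routes.
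The neighbours of $z$ on $\sigma$ lie outside $I$, while $z$ and its neighbours on $\rho_0$ lie in $I$.
This contradicts (R3).
\end{proof}

\begin{claim}
\label{claim:same}
Every edge of $G$ between $\Omega_A$ and $\Omega_B$ joins $A$ to $B$.
\end{claim}

\begin{proof}
Otherwise, up to symmetry, $u^*=p$ and there is an edge $xy$ with $x\in(p,u)$ and $y\in\Omega_B$.
The segment $xy$ crosses $pu$ in its interior.
It also meets $uv$ if $y\in(u,v]$, and it meets $vp'$ otherwise.
So the route of $xy$ meets $\rho_0$ twice, contrary to (R2).
\end{proof}

Take a short arc around $g$ that contains no marked point.
In this arc place, in counterclockwise order, a copy of the sequence of marked points of $\Omega_B$, a new point $m$, and a copy of the sequence of marked points of $\Omega_A$.
Define two maps on the marked points.
The map $\alpha$ sends each point of $\Omega_B$ to its copy and fixes the others.
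The map $\beta$ sends each point of $\Omega_A$ to its copy and fixes the others.
Both preserve the cyclic order.
The marked points of $\Omega$ are sent into $(s,m)$ by $\alpha$ and into $(m,t)$ by $\beta$.

Let $\cR'$ consist of
\begin{itemize}
\item the route $\alpha(\rho)$ for every $\rho\in\cR$ with a point in $\Omega_A$,
\item the route $\beta(\rho)$ for every $\rho\in\cR$ with a point in $\Omega_B$,
\item every route of $\cR$ with no point in $\Omega$, and
\item the new route $\nu=(s,m,t)$.
\end{itemize}
If both $\alpha(\rho)$ and $\beta(\rho)$ are present and $\rho$ has an end $e$ outside $\Omega$, we replace $e$ by a point just before $e$ in $\alpha(\rho)$ and by a point just after $e$ in $\beta(\rho)$.
This does not affect their relation to any other route.
The vertices of $G$ stay where they are.

\begin{claim}
The family $\cR'$ is a route system.
\end{claim}

\begin{proof}
Condition (R1) is clear.
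By Claim~\ref{claim:once}, a route with points both inside and outside $\Omega$ consists of an \emph{outer part}, whose points lie outside $\Omega$, one \emph{transit segment}, and an \emph{inner part}, whose points lie in $\Omega$.
A route with all points in $\Omega$ is its own inner part.
The route $\nu$ meets another route of $\cR'$ only on the transit segment, and only once.
Since $\alpha$ and $\beta$ preserve the cyclic order and fix all points outside $\Omega$, it remains to check pairs $\alpha(\rho),\beta(\sigma)$, where $\rho$ has a point $a\in\Omega_A$ and $\sigma$ has a point $b\in\Omega_B$.

The inner part of $\alpha(\rho)$ has all its points in $(s,m)$, where $\beta(\sigma)$ has none, so it is disjoint from $\beta(\sigma)$.
Likewise, the inner part of $\beta(\sigma)$ is disjoint from $\alpha(\rho)$.
We may thus assume that both routes have transit segments.
Let $c$ and $d$ be their endpoints outside $\Omega$, on $\rho$ and $\sigma$ respectively.

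Suppose first that $\rho\neq\sigma$.
The common points of $\alpha(\rho)$ and $\beta(\sigma)$ that lie on one of the outer parts correspond bijectively to such common points of $\rho$ and $\sigma$.
The only other possible common point is a crossing of the two new transit segments.
This occurs exactly when $c\neq d$ and $a,b,c,d$ appear in this cyclic order.
In that case the subpath of $\rho$ from $c$ to $a$ meets the subpath of $\sigma$ from $d$ to $b$.
They meet at a point other than $c$ and $d$, hence on neither outer part.
By (R2), the routes $\rho$ and $\sigma$ have no further common point.
So $\alpha(\rho)$ and $\beta(\sigma)$ satisfy (R2).

Now let $w$ be a common contact of $\alpha(\rho)$ and $\beta(\sigma)$.
Unless $w=c=d$, at most one of the four neighbours of $w$ lies in $\Omega$, so their cyclic order is unchanged.
If $w=c=d$, then the subpaths of $\rho$ from $w$ to $a$ and of $\sigma$ from $w$ to $b$ meet only at $w$.
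Since $a$ precedes $b$ in $\Omega$, the neighbour of $w$ in $\Omega$ on $\rho$ precedes the one on $\sigma$.
The same holds for their images, so the cyclic order is again unchanged.
This gives (R3).

Finally, suppose that $\rho=\sigma$.
At least two of the four points of $\rho$ lie in $\Omega$.
So its outer part is either an end $e$ alone or an end $e$ followed by a contact $w$.
In the first case, the two new routes meet only where their transit segments cross.
In the second case, they meet only at $w$, and the neighbours of $w$ alternate by the way in which $e$ was replaced.
\end{proof}

Let $G'$ be the result of the split.
By Claim~\ref{claim:same}, it is obtained from $G$ by deleting all edges between $\Omega_A$ and $\Omega_B$.
Every pair of vertices between these arcs is blocked by $\nu$.

Consider any other pair $x,y$.
Up to symmetry, neither vertex lies in $\Omega_B$, so both are fixed by $\alpha$.
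There is a route $\rho\in\cR$ that has $xy$ as a segment if $xy$ is an edge of $G$, and that blocks $x,y$ otherwise.
If $\rho$ has a point in $\Omega_A$, then $\alpha(\rho)\in\cR'$ has the same property.
If not, then $\beta(\rho)=\rho$, and $\rho$ itself belongs to $\cR'$.
Thus every edge of $G'$ is a segment of a route in $\cR'$, and every non-edge is blocked.
By Lemma~\ref{lem:realize}, $G'$ is an ordered curve pseudo-visibility graph.
\end{proof}

We use the theorem in the following form.

\begin{proposition}
\label{prop:prune}
Let\/ $G$ be a spanning ordered subgraph of an ordered curve pseudo-visibility graph\/ $H$.
If every edge of\/ $H$ missing from\/ $G$ is a loose non-edge of\/ $G$, then\/ $G$ is an ordered curve pseudo-visibility graph.
\end{proposition}

\begin{proof}
If $uv\in E(H)\setminus E(G)$, then one of the arcs between $u$ and $v$ has a cut with no edge of $G$ between its parts.
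Splitting $uv$ in $H$ along this cut removes $uv$ and no edge of $G$.
Apply Theorem~\ref{thm:split} and repeat.
\end{proof}

For example, taking $H$ complete shows that every ordered graph without rigid non-edges is a curve pseudo-visibility graph.

\section{Rigid non-edges}
\label{sec:rigid}

We now show that the deleted vertices of the polygon are of no use for blocking rigid non-edges.

\begin{lemma}
\label{lem:rigid}
In the setting of Lemma~\ref{lem:extract}, let\/ $xy$ be a rigid non-edge of\/ $G$, and let\/ $x,q,t$ be as in part\/~\textup{(2)}.
Let\/ $J$ be the closed arc between\/ $x$ and\/ $y$ that contains\/ $q$.
Then no edge of\/ $G$ joins the two components of\/ $J\setminus\{q\}$, and\/ $xq$ is an edge of\/ $G$.
\end{lemma}

\begin{proof}
An edge joining the two components would be blocked by the route through $x,q,t$, although it is a segment of a route.
This is impossible by Lemma~\ref{lem:realize}.
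If $q$ were not a vertex of $G$, then the two components would give a cut showing that $xy$ is loose.
So $q$ is a vertex of $G$.
As $xq$ is an edge of $F$ and $G$ is induced in $F$, it is an edge of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $G$ is an ordered curve pseudo-visibility graph, take the system from Lemma~\ref{lem:extract} and keep only the routes of the edges of $G$.
By Lemma~\ref{lem:rigid}, they block all rigid non-edges.

Conversely, given such routes, Lemma~\ref{lem:realize} provides an ordered curve pseudo-visibility graph $H$ on the same vertices that contains all edges of $G$ and none of its rigid non-edges.
Proposition~\ref{prop:prune} completes the proof.
\end{proof}

A \emph{crossing sequence} from $u$ to $v$ is a sequence of edges within $[u,v]$ such that, when this arc is ordered from $u$ to $v$, the first edge starts at $u$, the last edge ends at $v$, and each edge crosses the next one and starts before it.
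The family $\cH$ from~\cite{DKMW} consists of the ordered graphs with two non-adjacent vertices joined by crossing sequences in both directions.
The following example is a hereditary version of Ghosh's condition~\cite{Ghosh} that a vertex cannot block in two separate directions.

\begin{proposition}
The ordered tree on vertices\/ $0\prec 1\prec\cdots\prec 7$ with edges\/ $01$, $04$, $07$, $13$, $24$, $46$, and\/ $57$ is\/ $\cH$-free and ordered-hole-free, but it is not an ordered curve pseudo-visibility graph.
\end{proposition}

\begin{proof}
A tree has no hole.
The only crossing pairs are $\{13,24\}$ and $\{46,57\}$.
So a crossing sequence between non-adjacent vertices consists of one of these pairs, and it leads from one of its four vertices to the cyclically preceding one among the four.
No two vertices are joined in both directions in this way, so the tree is $\cH$-free.

Suppose that it is a curve pseudo-visibility graph.
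The non-edge $41$ is rigid.
Apply Lemma~\ref{lem:rigid} with $x=4$ and $y=1$.
Then $q\in\{0,2,6\}$, and the edges $13$ and $57$ exclude $q=2$ and $q=6$.
So the route of the edge $40$, continued beyond $0$, ends in the arc $(1,4)$.
The symmetric argument for the rigid non-edge $47$ shows that the same end lies in $(4,7)$, a contradiction.
\end{proof}

\section{Capped graphs}
\label{sec:capped}

In this section, intervals refer to the linear order $\prec$.
An ordered graph is \emph{persistent} if it is capped, consecutive vertices are adjacent, and the ends of every edge that joins non-consecutive vertices have a common neighbour between them.

\begin{theorem}[\cite{AEK,ES}]
\label{thm:persistent}
Every persistent graph is a pseudo-terrain visibility graph.
That is, its vertices can be placed from left to right on an arrangement of\/ $x$-monotone pseudolines, one through each pair of vertices, so that two vertices are adjacent if and only if all vertices between them lie below their pseudoline.
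\end{theorem}

Joining consecutive vertices along their pseudolines and closing the curve high above shows that persistent graphs are ordered curve pseudo-visibility graphs.
We reduce Theorem~\ref{thm:capped} to this case by filling the gaps between consecutive vertices one at a time.

\begin{lemma}
\label{lem:fill}
Let\/ $G$ be an ordered-hole-free capped graph with two consecutive non-adjacent vertices\/ $a\prec b$.
Then\/ $G$ is a spanning subgraph of an ordered-hole-free capped graph\/ $H$ such that\/ $ab\in E(H)$ and every edge of\/ $H$ missing from\/ $G$ is a loose non-edge of\/ $G$.
\end{lemma}

\begin{proof}
Say that a pair $xy$ \emph{spans the gap} if $x\preceq a\prec b\preceq y$.
Call such a pair \emph{open} if no edge of $G$ within $[x,y]$ spans the gap.
Open pairs are loose non-edges of $G$.
The pair $ab$ is open and crosses no edge, so $G+ab$ is capped.
Let $H$ be a maximal capped graph obtained from $G+ab$ by adding open pairs.
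We show that $H$ is ordered-hole-free.

Suppose that $c_1\prec\cdots\prec c_k$ is an ordered hole in $H$.
It is not a hole in $G$, so one of its edges is open.
Hence some edge $c_ic_{i+1}$ spans the gap, and this edge is open: either it is the edge just found, or it lies within the open edge $c_1c_k$.
The other edges $c_jc_{j+1}$ do not span the gap, so they belong to $G$.
Since $k\geq 4$, we may assume that $i\leq k-2$, by reversing $\prec$ if necessary.
Put $v=c_{k-1}$.

\begin{claim}
\label{claim:inside}
If $wz\in E(H)$ and $c_1\preceq w\prec c_j\prec z\preceq c_k$ for some $j$, then $w\prec c_2$ and $v\prec z$.
\end{claim}

\begin{proof}
Let $c_p$ be the last vertex of the hole with $c_p\preceq w$, and let $c_q$ be the first one with $z\preceq c_q$.
Either $w=c_p$ or $c_pc_{p+1}$ crosses $wz$, so $c_pz\in E(H)$.
Either $z=c_q$ or $c_pz$ crosses $c_{q-1}c_q$, so $c_pc_q\in E(H)$.
As $q-p\geq 2$ and the hole has no chords, we get $p=1$ and $q=k$.
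\end{proof}

Let $X$ be the set of vertices $x$ for which there is a sequence $x=x_0\prec x_1\prec\cdots\prec x_r=c_1$, with $r\geq 0$, in which each $x_{j-1}$ has an $H$-neighbour in $(x_j,v)$.

\begin{claim}
\label{claim:pull}
If $x\in X$ and $wy\in E(H)$, where $x\preceq w\preceq c_1$ and $v\preceq y$, then $xy\in E(H)$.
\end{claim}

\begin{proof}
We use induction on $r$.
There is nothing to prove if $w=x$, which includes the case $r=0$.
If $x_1\preceq w$, then $x_1y\in E(H)$ by induction, and we replace $w$ by $x_1$.
So we may assume that $x\prec w\preceq x_1$.
The edge from $x$ to a vertex in $(x_1,v)$ crosses $wy$, and hence $xy\in E(H)$.
\end{proof}

Let $H'$ be obtained from $H$ by adding all missing edges $xv$ with $x\in X$.
Then $H'\neq H$, because $c_1\in X$ and $c_1v\notin E(H)$.
To contradict the maximality of $H$, we show that $H'$ is capped and that the added edges are open.

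The added edges share the vertex $v$, so they do not cross one another.
Let $x\in X$ and $wy\in E(H)$.
If $w\prec x\prec y\prec v$, then $w\in X$, and so $wv\in E(H')$, as required.
Now suppose that $x\prec w\prec v\prec y$.
We need $xy\in E(H')$.
If $w\preceq c_1$, this follows from Claim~\ref{claim:pull}.
Otherwise $c_1\prec w$.
If $c_k\prec y$, then $c_1c_k$ crosses $wy$.
If $y\preceq c_k$, then $w\prec c_2$ by Claim~\ref{claim:inside}, so $c_1c_2$ crosses $wy$.
In both cases $c_1y\in E(H)$, and Claim~\ref{claim:pull} gives $xy\in E(H)$.
Thus $H'$ is capped.

Every pair $xv$ with $x\in X$ spans the gap, since $i\leq k-2$.
Suppose that it is not open, so that some edge $wz$ of $G$ with $x\preceq w\prec z\preceq v$ spans the gap.
We show that $xv$ is already an edge of $H$.
If $c_1\preceq w$, then Claim~\ref{claim:inside} forces $wz$ to lie within $[c_i,c_{i+1}]$, which is impossible as $c_ic_{i+1}$ is open.
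So $w\prec c_1$.
Let $c_q$ be the first vertex of the hole with $z\preceq c_q$; then $i+1\leq q\leq k-1$.
The edge $wz$ crosses $c_1c_k$, and it either ends at $c_q$ or crosses $c_{q-1}c_q$.
So $wc_q$ and $wc_k$ are edges of $H$.
Neither is open, because of the edge $wz$, so both are edges of $G$.
Moreover, $c_qc_{q+1}\cdots c_k$ is an induced path of $G$.
If $w$ had a non-neighbour on this path, then $w$ and a subpath between two of its successive neighbours would form an ordered hole in $G$.
Therefore $wv\in E(G)$, and Claim~\ref{claim:pull} gives $xv\in E(H)$.
This shows that every added edge is open, and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capped}]
Ordered curve pseudo-visibility graphs are ordered-hole-free, and ordered holes can be detected in polynomial time \cite[Section~3]{DKMW}.

For the converse, let $G$ be capped and ordered-hole-free.
We use induction on the number of non-adjacent pairs of consecutive vertices.
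Suppose that there is none, and let $xz$ be an edge between non-consecutive vertices.
A shortest increasing path from $x$ to $z$ other than the edge $xz$ forms a chordless cycle with $xz$.
This cycle is not an ordered hole, so it is a triangle.
Thus $G$ is persistent, and Theorem~\ref{thm:persistent} applies.

Otherwise, let $H$ be the graph given by Lemma~\ref{lem:fill}.
By induction, $H$ is an ordered curve pseudo-visibility graph.
By Proposition~\ref{prop:prune}, so is $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK}
J.~Abello, \"O.~E\u{g}ecio\u{g}lu, and K.~Kumar,
Visibility graphs of staircase polygons and the weak Bruhat order, I: from visibility graphs to maximal chains,
\emph{Discrete Comput. Geom.} 14 (1995), 331--358.

\bibitem{AGKW}
S.~Ameer, M.~Gibson-Lopez, E.~Krohn, and Q.~Wang,
On the visibility graphs of pseudo-polygons: recognition and reconstruction,
in \emph{Proc. SWAT 2022}.

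\bibitem{ABR}
A.~Arroyo, J.~Bensmail, and R.~B.~Richter,
Extending drawings of graphs to arrangements of pseudolines,
in \emph{Proc. SoCG 2020}.

\bibitem{DKMW}
J.~Davies, T.~Krawczyk, R.~McCarty, and B.~Walczak,
Coloring polygon visibility graphs and their generalizations,
\emph{J. Combin. Theory Ser. B} 161 (2023), 268--300.
Numbering follows the March 2021 version of arXiv:2103.07803.

\bibitem{ES}
W.~Evans and N.~Saeedi,
On characterizing terrain visibility graphs,
\emph{J. Comput. Geom.} 6 (2015), 108--141.

\bibitem{Ghosh}
S.~K.~Ghosh,
On recognizing and characterizing visibility graphs of simple polygons,
\emph{Discrete Comput. Geom.} 17 (1997), 143--162.

\bibitem{GKW}
M.~Gibson, E.~Krohn, and Q.~Wang,
A characterization of visibility graphs for pseudo-polygons,
in \emph{Proc. ESA 2015}; arXiv:1504.06350.

\bibitem{Levi}
F.~Levi,
Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade,
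\emph{Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss.} 78 (1926), 256--267.

\bibitem{ORS}
J.~O'Rourke and I.~Streinu,
Vertex-edge pseudo-visibility graphs: characterization and recognition,
in \emph{Proc. SoCG 1997}, 119--128.

\bibitem{Wang}
H.~Wang,
A cubic chromatic bound for capped graphs,
arXiv:2610.37578 (2026).

\end{thebibliography}

\end{document}
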